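\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dx}{\,{\rm d}x}

\begin{document}

\begin{center}
{\Large\bf A short proof of the spreading-vanishing dichotomy for a\\[2mm]
time-periodic logistic equation with a free boundary\\[2mm]
and sign-changing growth rate}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We consider the diffusive logistic equation with a Stefan condition in a time-periodic environment, where the growth rate may change sign and may decay like $x^\rho$, $-2<\rho\le0$. M.~Wang proved a spreading-vanishing dichotomy for this problem, with sharp criteria for each alternative. We give a short proof of his theorem. One weighted mass inequality yields both vanishing and the sufficient conditions for spreading. One convexity argument yields the uniqueness of the periodic state, from which its existence and attractivity follow by compactness. The proof also gives two-sided bounds for the critical value of the Stefan coefficient.
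\end{quote}

\section{Introduction}

A species entering a new territory occupies a bounded range at each moment, and the edge of this range advances as the population presses against it. Its growth rate varies with place and season, and can be negative. A model with these features is
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-du_{xx}=a(t,x)u-b(t,x)u^2,\ \ &t>0,\ \ 0<x<h(t),\\[1mm]
B[u](t,0)=0,\ \ u(t,h(t))=0,&t>0,\\[1mm]
h'(t)=-\mu u_x(t,h(t)),&t>0,\\[1mm]
h(0)=h_0,\ \ u(0,x)=u_0(x),&0\le x\le h_0.
\end{array}\right.
\end{equation}
Here $u$ is the density, $x=h(t)$ is the front, and $d,\mu,h_0$ are positive constants. The boundary operator is $B[u]=\alpha u-\beta u_x$ with $\alpha,\beta\ge0$ and $\alpha+\beta=1$. The datum $u_0\in C^2([0,h_0])$ is positive in $(0,h_0)$ and satisfies $B[u_0](0)=u_0(h_0)=0$. We always assume:
\begin{quote}
{\bf(H)} $a,b\in(C^{\nu/2,\nu}\cap L^\infty)(\R\times[0,\infty))$ for some $\nu\in(0,1)$, both are $T$-periodic in $t$, and $0<b_1\le b\le b_2$.

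{\bf(A)} There are $\rho\in(-2,0]$ and $a_1,a_2>0$ such that $a_1x^\rho\le a(t,x)\le a_2x^\rho$ for all $t$ and all $x$ beyond some fixed point.
\end{quote}
Condition (4.3) of \cite{W16} asks, among other things, that the lower and upper limits of $a(t,x)/x^\rho$ as $x\to\infty$ be uniform in $t$, positive and continuous. It therefore implies {\bf(A)}.

Du \& Lin \cite{DLin} introduced (\ref{1.1}) with constant coefficients and discovered the spreading-vanishing dichotomy. Du, Guo \& Peng \cite{DGP} treated positive time-periodic coefficients, and Wang \cite{W15} treated a sign-changing $a(x)$. The theorem that concerns us is due to Wang \cite[Theorems 5.3 and 5.4]{W16}; see Chen, Li \& Wang \cite{CLW} for a related radial problem. For $\alpha=0$, Li, Liang \& Shen \cite{LLS} handled almost periodic coefficients with the part metric, under a uniform instability condition that excludes $\rho<0$. Recently Ye \& Zhao \cite{YZ} recovered the critical habitat size in such models from the theory of asymptotically periodic semiflows.

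Our aim is a simpler proof of Wang's theorem. It rests on two observations. The first is that, if the front stays bounded, then
\[
\mu\int_0^{h(t)}u(t,x)\psi(x)\dx\le d\int_{h(t)}^{h_\infty}\psi(x)\dx,\qquad h_\infty:=\lim_{t\to\infty}h(t),
\]
for an explicit weight $\psi$ independent of $\mu$. Letting $t\to\infty$ gives extinction, and taking $t=0$ shows that a large $\mu$ or a large $h_0$ forces spreading. The second is that, for two solutions $U,V$ on the half line, every point of the ray $U+s(U-V)$, $s\ge0$, is an upper solution. A lower bound common to all upper solutions keeps this ray positive, and so $U\ge V$.

These arguments have the following sources. The mass balance with weight $1$ is used for large $\mu$ in \cite{DLin}, and testing against an eigenfunction goes back to Kaplan \cite{Kap}. The upper solution $U+s(U-V)$ is the device of Marcus \& V\'eron \cite{MV}. In \cite{W16} it is applied once, against a minimal periodic solution constructed beforehand; we iterate it, and need no minimal solution. Deducing convergence from the uniqueness of solutions defined for all time is a familiar strategy, see Nadin \cite{Nad}. Our upper barrier is of Keller--Osserman type \cite{Kel,Oss}, and Lemma \ref{l3.1} is a form of the classical $L^1$ contraction property (see \cite{Vaz}).

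Section 2 contains the mass inequality. Section 3 treats the dependence on $\mu$, the principal eigenvalue and a lower barrier. In Section 4 we show that there is a critical length $h^*$ such that either
\begin{itemize}
\item[(i)] $h_\infty=\infty$, and $u$ approaches the unique positive $T$-periodic solution on the half line; or
\item[(ii)] $h_\infty\le h^*$, and $u$ tends to zero uniformly.
\end{itemize}
Section 5 supplies the sharp criteria and the full statement, Theorem \ref{th5.1}. Section 6 compares the two proofs.

\section{Basic properties and an estimate of the solution}

Write $\cL v=v_t-dv_{xx}$, $f(v)=av-bv^2$ and $A=\|a\|_\infty$. A solution of (\ref{1.1}) is a classical one: $h\in C^1([0,\infty))$, and $u$ is continuous for $t\ge0$ and of class $C^{1,2}$ up to both lateral boundaries for $t>0$. The theorem is a statement about this solution, and we take its global existence as known. It is obtained by straightening the front and applying the contraction principle, as in \cite[Section 2]{DLin}; see also \cite{W19}. Beyond this we use only linear parabolic theory: the maximum principle, Hopf's lemma, local $L^p$ and Schauder estimates \cite{LSU}, and the principal eigenvalue \cite{Hess}.

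The maximum principle gives
\begin{equation}\label{2.1}
0<u\le M:=\max\{\|u_0\|_\infty,A/b_1\}\quad\mbox{for } 0<x<h(t).
\end{equation}
Hence $h'\ge0$, and $h_\infty\in[h_0,\infty]$ exists. We extend $u$ by zero for $x>h(t)$. We shall use Hopf's lemma in the following form.
\begin{quote}
{\bf(P)} Let $v$ be a $C^{1,2}$ solution of $\cL v=c(t,x)v$ near $x=0$, with $c$ locally bounded, $B[v](t,0)=0$, and $v>0$ for $x>0$. Then $v/(\beta+x)$ extends continuously to $x=0$, with positive values.
\end{quote}
Indeed, Hopf's lemma gives $v(t,0)>0$ if $\beta>0$, and $v_x(t,0)>0$ if $\beta=0$.

Let $\zeta\in C^{1,2}$ satisfy $B[\zeta](t,0)=0$. Then $u_x\zeta-u\zeta_x=0$ at $x=0$, while $u=0$ and $u_x=-h'/\mu$ at $x=h(t)$. Two integrations by parts give
\begin{equation}\label{2.2}
\frac{\rm d}{{\rm d}t}\int_0^{h(t)}u\zeta\dx+\frac d\mu h'(t)\zeta(t,h(t))
=\int_0^{h(t)}u\big[\zeta_t+d\zeta_{xx}+(a-bu)\zeta\big]\dx .
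\end{equation}
Define
\[
\psi(x)=\beta\cosh kx+\frac\alpha k\sinh kx,\qquad\mbox{where } k>0,\ \ dk^2=1+A+b_2M .
\]
This function is increasing, positive for $x>0$ and independent of $\mu$. It satisfies $B[\psi](0)=0$ and $\psi''=k^2\psi$.

\begin{lem}\label{l2.1}
If $h_\infty<\infty$, then
\begin{equation}\label{2.3}
\int_0^{h(t)}u(t,x)\psi(x)\dx\le\frac d\mu\int_{h(t)}^{h_\infty}\psi(x)\dx\qquad\mbox{for all } t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $N(t)$ be the left side minus the right side. By (\ref{2.2}) with $\zeta=\psi$,
\[
N'(t)=\int_0^{h(t)}(dk^2+a-bu)\,u\psi\dx\ge\int_0^{h(t)}u\psi\dx\ge N(t).
\]
If $N$ were positive at some time, it would grow exponentially from then on. But $N$ is bounded, since $u\le M$ and $h\le h_\infty$.
\end{proof}

\section{Preliminaries}

The first lemma gives the monotonicity and the continuity of the front in $\mu$ together. With $\mu_1=\mu_2$, its proof also gives the uniqueness of the solution.

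\begin{lem}\label{l3.1}
Let $(u_i,h_i)$ solve {\rm(\ref{1.1})} with $\mu=\mu_i$, $i=1,2$, and the same initial data. Then
\begin{equation}\label{3.1}
h_1(t)-h_2(t)\le e^{At}\Big(1-\frac{\mu_2}{\mu_1}\Big)^+\big(h_1(t)-h_0\big)\qquad\mbox{for all } t\ge0.
\end{equation}
\end{lem}

\begin{proof}
The function $z=u_1-u_2$ is locally Lipschitz for $t>0$. On $\{z>0\}$, away from the fronts, it satisfies $z_t\le dz_{xx}+Az$.

Fix $t>0$, and let $(p,q)\subset(0,h_1)$ be a component of $\{x>0:z(t,x)>0\}$. Then $z_x(p+)\ge0$, because either $z(p)=0$, or $p=0$ and $B[z]=0$. Also $z_x(q-)\le0$. So $\int_p^qz_{xx}\dx\le0$ unless $(p,q)$ contains $h_2$. The exception occurs exactly when $h_1>h_2$, for a single component, which ends at $q=h_1$. For that component the pointwise second derivative satisfies
\[
\int_p^{h_1}z_{xx}\dx=u_{1x}(t,h_1)-u_{2x}(t,h_2)-z_x(t,p)\le\frac{h_2'}{\mu_2}-\frac{h_1'}{\mu_1}.
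\]
Summing over the components, we find that $E(t)=\int_0^\infty z^+\dx+\frac d{\mu_2}(h_1-h_2)^+$ satisfies, for almost every $t$,
\[
E'\le A\int_0^\infty z^+\dx+d\Big(\frac{h_2'}{\mu_2}-\frac{h_1'}{\mu_1}+\frac{h_1'-h_2'}{\mu_2}\Big){\bf 1}_{\{h_1>h_2\}}
\le AE+d\Big(\frac1{\mu_2}-\frac1{\mu_1}\Big)^+h_1' .
\]
Since $E(0)=0$, Gronwall's inequality gives (\ref{3.1}).
\end{proof}

For $\ell>0$ consider the eigenvalue problem
\begin{equation}\label{3.2}
\left\{\begin{array}{ll}
\cL\phi-a\phi=\lambda\phi,&t\in\R,\ \ 0<x<\ell,\\[1mm]
B[\phi](t,0)=\phi(t,\ell)=0,\ \ &\phi(t+T,x)=\phi(t,x).
\end{array}\right.
\end{equation}
By the standard theory \cite[Chapter II]{Hess}, exactly one eigenvalue $\lambda_1(\ell)=\lambda_1(\ell;d,a)$ has an eigenfunction $\phi_\ell$ that is positive for $0<x<\ell$. It is continuous and strictly decreasing in $\ell$, and it tends to $\infty$ as $\ell\to0$. We normalize $\max\phi_\ell=1$.

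By an \emph{upper solution} we mean a nonnegative $C^{1,2}$ function $W$ with $\cL W\ge f(W)$, and with $B[W](t,0)=0$ if its domain reaches $x=0$.

\begin{lem}\label{l3.2}
Let $\gamma,\delta>0$ and $0\le p<q$. Let $\phi\in C^{1,2}(\R\times[p,q])$ satisfy
\[
0\le\phi\le1,\qquad\cL\phi\le(a-\gamma)\phi,\qquad\phi(t,q)=0,
\]
with $\phi(t,p)=0$ if $p>0$, and $B[\phi](t,0)=0$ if $p=0$.

{\rm(i)} If $W$ is an upper solution on $[\tau,\infty)\times[p,q]$ and $W\ge\delta\phi$ at $t=\tau$, then $W\ge\min\{\delta,\gamma/b_2\}\,\phi$ for all $t\ge\tau$.

{\rm(ii)} If $W$ is an upper solution on $\R\times[p,q]$ and $W\ge\delta\phi$ for all $t$, then $W\ge(\gamma/b_2)\phi$.
\end{lem}

\begin{proof}
Let $\sigma'=\sigma(\gamma-b_2\sigma)$ and $\sigma(0)=\delta$, so that $\sigma$ tends monotonically to $\gamma/b_2$. The function $v=\sigma(t-\tau)\phi$ satisfies $\cL v\le av-b_2\sigma^2\phi\le f(v)$. Hence $W\ge v$ for $t\ge\tau$, which proves (i). For (ii), let $\tau\to-\infty$.
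\end{proof}

We use this lemma with two choices of $\phi$. One is $\phi_\ell$, with $\gamma=-\lambda_1(\ell)$, when this number is positive. The other is $\cos(\pi(x-y)/y)$ on $[y/2,3y/2]$. Since $\rho>-2$, we can fix $R>0$ such that the bounds in {\bf(A)} hold for $x\ge R/2$ and
\[
a_1(3y/2)^\rho-d\pi^2y^{-2}\ge a_1y^\rho/4\qquad\mbox{for } y\ge R .
\]
For the cosine we may then take $\gamma=a_1y^\rho/4$. By Lemma \ref{l3.2}(ii), if $y\ge R$, every upper solution $W$ on $\R\times[y/2,3y/2]$ with a positive infimum satisfies
\begin{equation}\label{3.3}
W(t,y)\ge\frac{a_1}{4b_2}\,y^\rho .
\end{equation}

\begin{prop}\label{p3.1}
The equation $\lambda_1(\ell)=0$ has a unique root $h^*$, and $h^*<2R$.
\end{prop}

\begin{proof}
It suffices to show $\lambda_1(2R)<0$. Otherwise $\varepsilon\phi_{2R}$ would be an upper solution for every $\varepsilon>0$, and (\ref{3.3}) with $y=R$ would fail for small $\varepsilon$.
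\end{proof}

\section{The dichotomy and the long time behavior}

Suppose that $h^*<\ell<h_\infty$, and choose $\tau>0$ with $h(\tau)>\ell$. By (\ref{2.1}) and {\bf(P)}, $u(\tau,\cdot)$ lies above a positive multiple of $\phi_\ell(\tau,\cdot)$. Lemma \ref{l3.2}(i) then gives $\delta>0$ such that
\begin{equation}\label{4.1}
u\ge\delta\phi_\ell\qquad\mbox{on } [\tau,\infty)\times[0,\ell].
\end{equation}

\begin{theo}[Vanishing]\label{th4.1}
If $h_\infty<\infty$, then $\|u(t,\cdot)\|_\infty\to0$ as $t\to\infty$. Moreover $h_0<h_\infty\le h^*$, and
\begin{equation}\label{4.2}
\mu\le\overline\mu:=\frac{d\int_{h_0}^{h^*}\psi\dx}{\int_0^{h_0}u_0\psi\dx}.
\end{equation}
\end{theo}

\begin{proof}
By (\ref{2.3}), $\int u\psi\dx\to0$. Since $\int u\dx\le M\varepsilon+\psi(\varepsilon)^{-1}\int u\psi\dx$ for each $\varepsilon>0$, also $\int u\dx\to0$. Let $v$ be the bounded solution of $\cL v=Av$ for $t>\tau$, $x\in\R$, with $v(\tau,x)=u(\tau,|x|)$. It is even and nonnegative, so $B[v](t,0)\ge0$ and therefore $u\le v$. The heat kernel formula gives
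\[
\|u(\tau+1,\cdot)\|_\infty\le\frac{e^A}{\sqrt{\pi d}}\int_0^\infty u(\tau,x)\dx\to0\qquad\mbox{as }\tau\to\infty.
\]
This rules out (\ref{4.1}), so $h_\infty\le h^*$. Now (\ref{2.3}) at $t=0$ gives $h_0<h_\infty$ and (\ref{4.2}).
\end{proof}

To describe spreading we study the problem on the half line for all real times, without assuming periodicity:
\begin{equation}\label{4.3}
\cL U=f(U)\ \ \mbox{in }\R\times(0,\infty),\qquad B[U](t,0)=0 .
\end{equation}
Call a function $W$ on $\R\times[0,\infty)$ \emph{admissible} if, for every $L>0$, the ratio $W/(\beta+x)$ lies between two positive constants on $\R\times(0,L]$. By {\bf(P)}, every $T$-periodic solution of (\ref{4.3}) that is positive for $x>0$ is admissible, whether or not it is bounded. Put
\[
m(x)=(\beta+x)(1+x)^{\rho-1}.
\]
This function is comparable to $\beta+x$ on $[0,R]$ and to $x^\rho$ on $[R,\infty)$.

\begin{lem}\label{l4.1}
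{\rm(i)} There is one constant $c>0$ such that $W\ge cm$ for all admissible upper solutions $W$.

{\rm(ii)} Each admissible solution $V$ of {\rm(\ref{4.3})} satisfies $V\le Cm$ for some $C$.
\end{lem}

\begin{proof}
(i) For $x\ge R$ this is (\ref{3.3}). Next, admissibility and {\bf(P)} give $W\ge\delta\phi_{2R}$ on $\R\times[0,2R]$ for some $\delta>0$. Hence $W\ge|\lambda_1(2R)|\,\phi_{2R}/b_2$ by Lemma \ref{l3.2}(ii). This bound does not depend on $W$, and by {\bf(P)} it is at least a positive multiple of $m$ on $\R\times[0,R]$.

(ii) For $x\le R$ this is part of admissibility. Fix $y\ge R$. For $t>\tau$ and $y/2<x<3y/2$, let $S=S_0+S_1+S_2+S_3$, where
\[
S_0=4a_2y^\rho,\qquad S_1=\frac1{t-\tau},\qquad S_2=\frac{6d}{(x-y/2)^2},\qquad S_3=\frac{6d}{(3y/2-x)^2}.
\]
Then $a\le S_0$, and $\cL S_j=-S_j^2$ for $j=1,2,3$. Hence $\cL S\ge-S(S-S_0)\ge aS-S^2$, and $S/b_1$ is an upper solution. It is infinite on the parabolic boundary, so $V\le S/b_1$. Taking $x=y$ and letting $\tau\to-\infty$, we get $b_1V(t,y)\le4a_2y^\rho+48dy^{-2}$. This suffices, because $\rho>-2$.
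\end{proof}

\begin{theo}\label{th4.2}
Problem {\rm(\ref{4.3})} has at most one admissible solution.
\end{theo}

\begin{proof}
Let $U,V$ be admissible solutions, and set $W_s=U+s(U-V)$ for $s\ge0$. Then $B[W_s](t,0)=0$ and
\[
\cL W_s-f(W_s)=b\,s(1+s)(U-V)^2\ge0 .
\]
By Lemma \ref{l4.1}, $W_0\ge cm$ and $U,V\le Cm$; in particular $|U-V|\le Cm$. Let $\eta=c/(2C)$. If $W_s\ge cm$, then $W_{s+\eta}\ge cm/2$. So $W_{s+\eta}$ is an admissible upper solution, and Lemma \ref{l4.1}(i) improves this bound to $W_{s+\eta}\ge cm$. By induction, $U+n\eta(U-V)\ge0$ for every $n\in\mathbb N$. Thus $U\ge V$, and by symmetry $U=V$.
\end{proof}

\begin{theo}[Spreading]\label{th4.3}
Problem {\rm(\ref{4.3})} has exactly one positive $T$-periodic solution $U$. If $h_\infty=\infty$, then $u(t+nT,x)\to U(t,x)$ as $n\to\infty$, uniformly on $[0,T]\times[0,L]$ for each $L>0$.
\end{theo}

\begin{proof}
Take any solution of (\ref{1.1}) with $h_\infty=\infty$. Such solutions exist, since by Theorem \ref{th4.1} it is enough that $h_0\ge h^*$. By (\ref{2.1}) and local parabolic estimates up to $x=0$, every subsequence of $u(\cdot+nT,\cdot)$ has a further subsequence converging in $C^{1,2}_{\rm loc}(\R\times[0,\infty))$ to a solution $V$ of (\ref{4.3}).

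The same estimates bound $V$ and $V_x$ on $\R\times[0,L]$. As $V(t,0)=0$ when $\beta=0$, the ratio $V/(\beta+x)$ is bounded above there. It has a positive lower bound there by {\bf(P)} and (\ref{4.1}) with $\ell>\max\{L,h^*\}$. So $V$ is admissible.

By Theorem \ref{th4.2}, all these limits equal the unique admissible solution $U$, and the whole sequence converges to $U$. The translate $U(\cdot+T,\cdot)$ is also an admissible solution, so $U$ is $T$-periodic. Any positive $T$-periodic solution is admissible, and hence equals $U$.
\end{proof}

\begin{remark}
The barriers above work equally well on $Q=\R\times[y-\varepsilon y,y+\varepsilon y]$, $0<\varepsilon<1$. For large $y$ they give
\[
\frac{\inf_Qa-d\pi^2(2\varepsilon y)^{-2}}{\sup_Qb}\le U(t,y)\le\frac{\sup_Qa+12d(\varepsilon y)^{-2}}{\inf_Qb}.
\]
Dividing by $y^\rho$, and letting $y\to\infty$ and then $\varepsilon\to0$, one recovers the asymptotic bounds (4.4) of \cite{W16} under the assumptions made there.
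\end{remark}

\section{Sharp criteria for spreading and vanishing}

Let $\Psi$ be a positive $T$-periodic solution of the adjoint problem at the critical length:
\[
\Psi_t+d\Psi_{xx}+a\Psi=0\ \ \mbox{for } 0<x<h^*,\qquad B[\Psi](t,0)=\Psi(t,h^*)=0 .
\]
To obtain it, take the principal eigenfunction of (\ref{3.2}) for $\ell=h^*$ and the coefficient $a(-t,x)$, and reverse time. Multiplying its equation by $\phi_{h^*}$ and integrating over $(0,T)\times(0,h^*)$ shows that its eigenvalue is $\lambda_1(h^*)=0$.

\begin{lem}\label{l5.1}
If $h_0<h^*$ and $h_\infty=\infty$, then
\[
\mu\ge\underline\mu:=\frac{d\int_{h_0}^{h^*}\min_t\Psi(t,x)\dx}{\int_0^{h_0}u_0(x)\Psi(0,x)\dx}>0 .
\]
\end{lem}

\begin{proof}
Let $t_1$ be the first time at which $h=h^*$. For $0<t<t_1$ we may take $\zeta=\Psi$ in (\ref{2.2}), and the right side is then $-\int bu^2\Psi\dx\le0$. Integrating in time and using $h'\ge0$, we obtain
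\[
\int_0^{h_0}u_0\Psi(0,x)\dx\ge\frac d\mu\int_0^{t_1}h'(t)\Psi(t,h(t))\,{\rm d}t\ge\frac d\mu\int_{h_0}^{h^*}\min_t\Psi(t,x)\dx .\qedhere
\]
\end{proof}

We can now state and prove the main theorem.

\begin{theo}\label{th5.1}
Assume {\bf(H)} and {\bf(A)}. Then $\lambda_1(\ell;d,a)$ has a unique zero $\ell=h^*$, and {\rm(\ref{4.3})} has a unique positive $T$-periodic solution $U$. The solution $(u,h)$ of {\rm(\ref{1.1})} behaves in exactly one of two ways:
\begin{itemize}
\item[\rm(i)] Spreading: $h_\infty=\infty$, and $u(t+nT,x)\to U(t,x)$ as $n\to\infty$, uniformly on $[0,T]\times[0,L]$ for each $L>0$.
\item[\rm(ii)] Vanishing: $h_\infty\le h^*$, and $\max_{0\le x\le h(t)}u(t,x)\to0$ as $t\to\infty$.
\end{itemize}
The alternative is decided as follows.
\begin{itemize}
\item[\rm(iii)] If $h_0\ge h^*$, or equivalently $\lambda_1(h_0;d,a)\le0$, then spreading occurs for every $\mu>0$.
\item[\rm(iv)] If $h_0<h^*$, or equivalently $\lambda_1(h_0;d,a)>0$, then there is $\mu^*\in[\underline\mu,\overline\mu]\subset(0,\infty)$ such that spreading occurs for $\mu>\mu^*$ and vanishing occurs for $0<\mu\le\mu^*$.
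\end{itemize}
\end{theo}

\begin{proof}
Everything except (iv) is contained in Proposition \ref{p3.1} and Theorems \ref{th4.1} and \ref{th4.3}. Let $h_0<h^*$, and let $\Sigma$ be the set of $\mu>0$ for which spreading occurs. Theorem \ref{th4.1} and Lemma \ref{l5.1} give $(\overline\mu,\infty)\subset\Sigma\subset[\underline\mu,\infty)$.

Let $\mu_1\in\Sigma$, and fix $t$ with $h_1(t)>h^*$. By (\ref{3.1}), $h_2(t)>h^*$ for every $\mu_2\ge\mu_1$, and also for every $\mu_2<\mu_1$ close enough to $\mu_1$. All these $\mu_2$ belong to $\Sigma$ by the dichotomy. Hence $\Sigma=(\mu^*,\infty)$ with $\mu^*=\inf\Sigma\in[\underline\mu,\overline\mu]$.
\end{proof}

Stated in terms of $h^*$, this is Theorem 5.3 of \cite{W16}. Stated in terms of the sign of $\lambda_1(h_0;d,a)$, with $h_0$ fixed and $d$ as the parameter, it is Theorem 5.4 there.

\section{Concluding remarks}

We close by indicating which parts of the earlier proof have become unnecessary.

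(I) In \cite{W16}, vanishing is derived from H\"older estimates for $h'$ and $C^1$ estimates up to the front, both uniform in time, together with a lemma adapted from \cite{W14}. Spreading for large $\mu$ comes from a further lemma adapted from \cite{WZ}. Lemma \ref{l2.1} and the heat kernel replace all of these.

(II) The periodic state is obtained in \cite{W16} through several auxiliary periodic and elliptic problems, and the proof quotes uniqueness and asymptotic theorems for logistic equations on unbounded domains. Convergence is then proved separately from above and from below. Here two explicit barriers and Theorem \ref{th4.2} give existence, periodicity, uniqueness and convergence, for all the boundary conditions at once. No nonlinear problem on a fixed bounded interval is solved.

(III) The threshold $\mu^*$ is found in \cite{W16} from a rescaled upper solution with a moving boundary, a comparison principle for the free boundary problem, and the continuity argument of \cite{DLin}. Here it comes from (\ref{2.2}) and (\ref{3.1}), which also give $\underline\mu\le\mu^*\le\overline\mu$.

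For $\rho=0$, the paper \cite{W16} also records bounds on the spreading speed, referring to \cite{DGP} for their proof. That is a separate result, and we have not treated it.

\end{document}
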